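# Discrete relaxation spectrum and thermalization law of degenerate excitons in quantum wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time kinetics of Bose-degenerate quantum-well excitons coupled to bulk acoustic phonons is determined analytically. Soroko and Ivanov obtained for this problem the thermalization law $\delta T\propto e^{-\lambda_0t}/t$, where $\lambda_0$ is the edge of the continuous relaxation spectrum, and found numerically no nonzero eigenvalue below that edge. We prove that there are infinitely many. They accumulate geometrically, $\ln(\lambda_0-\Lambda_j)\simeq-\kappa j$, and we give $\kappa$ in closed form. For the full nonlinear equation, with no smallness assumption on the initial state, we then prove that the asymptotic law is a pure exponential, $\delta T\propto e^{-\Lambda_1t}$ with $\Lambda_1<\lambda_0$. Its amplitude is nonzero for an open dense set of initial distributions. Finally, we find the exact response to a weak pulse in the limit of strong degeneracy. It is a parameter-free function of $x=\lambda_0t$, whose tail is $e^{-x}/(x\ln^2x)$.

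## I. INTRODUCTION

Excitons in a quantum well (QW) cool by exchanging energy with bulk longitudinal acoustic phonons. When exciton–exciton collisions are frequent, the gas keeps a thermal shape and obeys a single equation for its temperature [1]. Below about $10^9$ cm$^{-2}$ these collisions are too rare, and the whole distribution has to be followed.

Soroko and Ivanov [2] studied this dilute regime. They argued that the effective temperature of high-energy excitons approaches the bath temperature $T_b$ as

$$\delta T(t)\propto e^{-\lambda_0t}/t , \tag{1.1}$$

where $\lambda_0$ is the net scattering rate out of the ground state. Their derivation uses a quasi-equilibrium ansatz and an iterative solution. It is supported by a numerical diagonalization, in which the linearized collision integral showed only a zero eigenvalue and a continuum starting at $\lambda_0$. Related work treats excitons in a phonon bath in three dimensions [3,4] and photons in a bath of electrons [5]. We know of no later determination of the long-time law for the QW problem.

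We use the model of Ref. [2]. Energies and temperatures are measured in units of $E_0=2M_xv_s^2$, where $M_x$ is the exciton mass and $v_s$ the sound velocity. Time is measured in units of the scattering time $\tau_{\rm sc}$ defined there. An isotropic distribution $N_\varepsilon$, with $\varepsilon=k^2$, obeys

$$\partial_tN_\varepsilon=\int_0^\infty\!\big[R(\varepsilon',\varepsilon)N_{\varepsilon'}(1+N_\varepsilon)-R(\varepsilon,\varepsilon')N_\varepsilon(1+N_{\varepsilon'})\big]d\varepsilon' . \tag{1.2}$$

Here $R(\varepsilon,\varepsilon')=W|n(\varepsilon'-\varepsilon)|$, $n(x)=(e^{x/T_b}-1)^{-1}$, and

$$W=\omega^2D,\qquad D(\varepsilon,\varepsilon')=\int_0^{2\pi}\frac{d\phi}{\sqrt{\omega^2-|\mathbf k-\mathbf k'|^2}},\qquad \omega=|\varepsilon-\varepsilon'| . \tag{1.3}$$

The angle $\phi$ between $\mathbf k$ and $\mathbf k'$ runs over the values for which the root is real. As in the calculations of Ref. [2], the QW form factor is set to unity. The degeneracy temperature $T_0=\int N_\varepsilon\,d\varepsilon$ is conserved.

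The aim of this paper is to find the true long-time behavior of Eq. (1.2). It differs from Eq. (1.1), because the threshold singularity $D(0,\varepsilon')\propto(\varepsilon'-1)^{-1/2}$ binds infinitely many modes below $\lambda_0$.

Such series are known in other settings. Decay constants accumulate at the minimal collision rate in neutron thermalization by gases [6]. Geometric accumulation occurs in the Efimov effect [7] and for inverse-square potentials [8]. Singular integral kernels [9] and potentials such as $\sin r/r$ [10] can also bind infinitely many states. Our counting argument follows the Birman–Schwinger strategy used for the Efimov effect in Ref. [11].

In Sec. II, the kernel is rewritten as a convolution and the conditions on $T_b$ and $T_0$ are specified. In Sec. III, we derive the thermalization law of the nonlinear equation. In Sec. IV, we obtain the spectrum on which this law rests, and solve the linearized kinetics at strong degeneracy. Section V compares the results with Ref. [2]. Auxiliary estimates are proved in the Appendices.

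## II. BOLTZMANN EQUATION AND ITS SCATTERING KERNEL

For a test function $g$, integration over $q_z$ shows that Eq. (1.3) is equivalent to

$$\int Wg(\varepsilon')\,d\varepsilon'=\sum_\pm\int d^3q\;q\,\delta(q_\parallel^2\pm2\mathbf k\cdot\mathbf q_\parallel\mp q)\,g(\varepsilon\pm q).$$

We integrate instead over $q$ at fixed direction. Write $\mathbf q_\parallel=q\sin\theta\,\mathbf e$ and $\mathbf p=-\mathbf e/\sin\theta$. Both delta functions then give $\pm q=\Omega\equiv p^2+2\mathbf k\cdot\mathbf p$, with weight $\Omega^2/\sin^2\theta$. The element of solid angle divided by $\sin^2\theta$ is $2m(p)\,d^2p$, with $m$ given below. Since $\varepsilon+\Omega=|\mathbf k+\mathbf p|^2$, we obtain

$$D=\int_0^{2\pi}m(|\mathbf k-\mathbf k'|)\,d\phi,\qquad m(p)=\frac{\Theta(p-1)}{p\sqrt{p^2-1}} . \tag{2.1}$$

Three properties of the kernel will be used. Throughout, $C$ and $c$ denote positive constants.

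(a) *For $1<q<2$, the map $\varepsilon\mapsto D(\varepsilon,\cdot)$ is bounded and continuous in $L^q$.* This follows from Hölder's inequality in $\phi$, because $m\in L^q(\mathbb R^2)$ and translations are continuous in $L^q$.

(b) *$D=0$ for $k+k'<1$, and $D\le C$ for $\omega\le1/2$.* The first statement is clear from Eq. (2.1). If $k+k'\ge1$ and $\omega\le1/2$, then $4kk'\ge3/4$. The radicand in Eq. (1.3) is then $A^2-4kk'\sin^2(\phi/2)$ with $A^2\le1/4$, and integration gives $D\le C/\sqrt{kk'}$.

(c) *For $|k-k'|>1$, one has $1\le W/2\pi\omega\le(1-|k-k'|^{-2})^{-1/2}$.* This follows from $\int|\mathbf k-\mathbf k'|^{-2}d\phi=2\pi/\omega$.

The equilibrium distribution is $N^0_\varepsilon=n(\varepsilon+\eta)$, where $-\eta=T_b\ln(1-e^{-T_0/T_b})$ is the chemical potential. We put

$$N_\varepsilon-N^0_\varepsilon=v_\varepsilon=w_\varepsilon f_\varepsilon,\qquad w_\varepsilon=N^0_\varepsilon(1+N^0_\varepsilon).$$

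Equation (1.2) becomes, without approximation,

$$\partial_tf=-\mathcal Lf-\Gamma f,\qquad \Gamma_\varepsilon=\int{\rm sgn}(\varepsilon-\varepsilon')\,Wv_{\varepsilon'}\,d\varepsilon' . \tag{2.2}$$

The linear part is

$$(\mathcal Lf)_\varepsilon=\int K(f_\varepsilon-f_{\varepsilon'})\,d\varepsilon',\qquad K(\varepsilon,\varepsilon')=R(\varepsilon,\varepsilon')\frac{1+N^0_{\varepsilon'}}{1+N^0_\varepsilon}. \tag{2.3}$$

We write $\xi(\varepsilon)=\int K\,d\varepsilon'$ for the collision rate and $P=K/\xi$ for the jump probability. Thus $\mathcal L=\xi(1-P)$ and $\lambda_0=\xi(0)$.

By (a), $\xi$ is continuous and upward transitions contribute a bounded amount to it. At large $\varepsilon$, a strip $|k-k'|\le{\rm const}$ contributes $o(\varepsilon^2)$, and (c) applies outside the strip. Hence

$$\xi\simeq\pi\varepsilon^2,\qquad \int P(\varepsilon,\varepsilon')\,\varepsilon'\,d\varepsilon'\simeq\varepsilon/3\qquad(\varepsilon\to\infty). \tag{2.4}$$

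We use two norms,

$$\|f\|=\sup_\varepsilon\frac{|f_\varepsilon|}{1+\varepsilon},\qquad \|f\|_w^2=\int wf^2\,d\varepsilon .$$

Properties (a) and (c) give $|\Gamma_\varepsilon|\le C(1+\varepsilon)\|f\|$.

Reference [2] takes the ground state to be the slowest mode:

$$\xi(\varepsilon)>\lambda_0\ \text{ for }\varepsilon>0,\qquad \xi'(0)>0 . \tag{2.5}$$

In Appendix A we prove that Eq. (2.5) holds whenever

$$N^0_{\varepsilon=0}=e^{T_0/T_b}-1\ \ge\ 25\max(1,T_b). \tag{2.6}$$

This covers the main example of Ref. [2], $T_b=0.25$ and $T_0=1.14$. Condition (2.5) is assumed below unless stated otherwise.

## III. GENERIC LONG-TIME SOLUTION

We call an initial distribution *admissible* if it has the prescribed $T_0$ and satisfies $0\le N_\varepsilon(0)\le Ce^{-\varepsilon/T_b}$ for some $C$. Gaussian pulses of any height are included.

Section IV A shows, independently of this section, that the lowest nonzero point of the spectrum of $\mathcal L$ is an eigenvalue $\Lambda_1<\lambda_0$ of finite multiplicity. Let $\Lambda'<\lambda_0$ be the next distinct eigenvalue. Our main result is the following.

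*Every admissible distribution generates a unique global solution with $\|f\|$ locally bounded in time. For every $\beta<\min(2\Lambda_1,\Lambda')$,*

$$\big\|f(t)-\Psi e^{-\Lambda_1t}\big\|\le Ce^{-\beta t},\qquad \mathcal L\Psi=\Lambda_1\Psi . \tag{3.1}$$

*The amplitude $\Psi$ is nonzero on a set of admissible distributions that is open and dense in the norm $\|\cdot\|$.*

### A. Approach to the Bose–Einstein distribution

This subsection holds for all $T_b,T_0>0$. We introduce the local fugacity $z_\varepsilon=e^{\varepsilon/T_b}N_\varepsilon/(1+N_\varepsilon)$, whose equilibrium value is $\zeta=e^{-\eta/T_b}$. Equation (1.2) reads

$$\partial_tN_\varepsilon=\int S\,(z_{\varepsilon'}-z_\varepsilon)\,d\varepsilon',\qquad S=e^{-\varepsilon/T_b}R(\varepsilon,\varepsilon')(1+N_\varepsilon)(1+N_{\varepsilon'}), \tag{3.2}$$

and $S$ is symmetric. Appendix B shows that a unique solution exists as long as $\|f\|$ stays finite, and that $0\le z\le\sup z(0)$. Therefore $N_\varepsilon\le Ce^{-\varepsilon/T_b}$ above some energy $E$, uniformly in time.

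Let $A_+$ and $A_-$ be the sets where $v>0$ and $v\le0$. By particle conservation,

$$\Delta(t)\equiv\int_{A_+}v\,d\varepsilon=\int_{A_-}|v|\,d\varepsilon .$$

The symmetry of $S$ gives

$$-\dot\Delta=\int_{A_+}\!d\varepsilon\int_{A_-}\!d\varepsilon'\,S\,\big[(z_\varepsilon-\zeta)+(\zeta-z_{\varepsilon'})\big],$$

and both terms in the bracket are nonnegative. We use $e^{-\varepsilon/T_b}(1+N)(z-\zeta)=v/(1+N^0)$ and $1+N^0\le e^{T_0/T_b}$ to get

$$-\dot\Delta\ge e^{-T_0/T_b}\sum_\pm\int_{A_\pm}\!d\varepsilon\,|v_\varepsilon|\int_{A_\mp}\!d\varepsilon'\,R(\varepsilon,\varepsilon'). \tag{3.3}$$

At least one of the sets $A_\pm$ fills half of the interval $[2,3]$. For $\varepsilon'$ in this interval and any $\varepsilon$, the angles with $\cos\phi<0$ in Eq. (2.1) give $R\ge\pi(k-k')^2n(3)$. For one choice of sign, the inner integral in Eq. (3.3) is therefore bounded below, uniformly in $\varepsilon$. Hence

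$$\Delta(t)\le\Delta(0)e^{-\gamma t},\qquad \gamma=c(T_b)\,e^{-T_0/T_b}. \tag{3.4}$$

The kernel is singular, so we must also exclude the growth of narrow peaks. With $n=n(\omega)$, Eq. (1.2) can be written as

$$\partial_tN_\varepsilon=\int_\varepsilon^\infty\! W\big[(1+n)N_{\varepsilon'}+N_\varepsilon(N_{\varepsilon'}-n)\big]d\varepsilon'+\int_0^\varepsilon\! W\big[(n-N_\varepsilon)N_{\varepsilon'}-(1+n)N_\varepsilon\big]d\varepsilon' .$$

Suppose that $N\le Ce^{-\varepsilon/T_b}$ above $E$ at all times. Consider an energy $\varepsilon\in[E-\tfrac12,E)$ at which $N_\varepsilon\ge n(1/2)$.

In the second integral only $\omega<1/2$ can contribute positively, and by (b) this part is at most $CT_0$. The integral of $W(1+n)N_{\varepsilon'}$ is bounded, by (b) for $\varepsilon'<E$ and by (a) for $\varepsilon'\ge E$. The same division, with Hölder's inequality above $E$, gives

$$\int_\varepsilon^\infty W(N_{\varepsilon'}-n)\,d\varepsilon'\le-\int_\varepsilon^\infty W(n-N^0_{\varepsilon'})\,d\varepsilon'+C(\Delta+\Delta^{1/3}).$$

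The last integral is at least $c$ for $\varepsilon\le E$. Thus

$$\partial_tN_\varepsilon\le C+(Ce^{-\gamma t/3}-c)N_\varepsilon ,$$

so $N$ is also bounded above $E-\tfrac12$, uniformly in time. Finitely many such steps reach $\varepsilon=0$. Consequently the solution is global and $\sup_{\varepsilon,t}|f_\varepsilon(t)|<\infty$.

### B. Thermalization law

Let $f$ solve $\partial_tf=-\mathcal Lf+Q$, and let $0\le\beta<\lambda_0$. Appendix B proves that

$$\sup_te^{\beta t}\|f\|\le C\Big[\|f(0)\|+\sup_te^{\beta t}\big(\|f\|_w+\|Q/\xi\|\big)\Big]. \tag{3.5}$$

It also proves that the eigenfunctions belonging to $\Lambda_1$ have finite norm $\|\cdot\|$.

In Eq. (2.2) we have $Q=-\Gamma f$. Hölder's inequality, property (a) and the bound on $f$ give $|\Gamma|\le C(1+\varepsilon)^2\Delta^{1/3}$. Hence

$$\|Q\|_w\le C\|Q/\xi\|\le C\min\big(e^{-\gamma t/3}\|f\|,\ \|f\|^2\big). \tag{3.6}$$

By particle conservation, both $f$ and $Q$ are orthogonal to constants in the scalar product with weight $w$. On this subspace $\mathcal L\ge\Lambda_1$.

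Suppose that $\|f\|\le Ce^{-\beta t}$, as is true for $\beta=0$. Duhamel's formula and Eq. (3.6) give $\|f\|_w\le Ce^{-\beta't}$ for any $\beta'<\min(\beta+\gamma/3,\Lambda_1)$. Equation (3.5) transfers this bound to $\|f\|$. By repetition, it holds for every $\beta<\Lambda_1$.

Equation (3.6) now shows that $Q$ decays with any exponent below $2\Lambda_1$. Let $\Pi$ be the orthogonal projector on the eigenspace of $\Lambda_1$. Then

$$\Psi=\Pi f(0)+\int_0^\infty e^{\Lambda_1t}\,\Pi Q(t)\,dt \tag{3.7}$$

converges, and the spectral theorem gives Eq. (3.1) in the norm $\|\cdot\|_w$. Applying Eq. (3.5) to $f-\Psi e^{-\Lambda_1t}$ completes the proof of Eq. (3.1).

Define the effective temperature at energy $\varepsilon$ by $N_\varepsilon=[e^{(\varepsilon+\eta)/(T_b+\delta T_\varepsilon)}-1]^{-1}$. No quasi-equilibrium is assumed in this definition. Equation (3.1) yields

$$\boxed{\ \delta T_\varepsilon(t)=\frac{T_b^2\,\Psi_\varepsilon}{\varepsilon+\eta}\,e^{-\Lambda_1t}+O(e^{-\beta t}),\qquad \Lambda_1<\beta<\lambda_0\ } \tag{3.8}$$

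for any $\beta>\Lambda_1$ allowed in Eq. (3.1).

A nonzero $\Psi$ cannot vanish throughout the high-energy region $\varepsilon>1/4$. If it did, property (b) would give $(\xi-\Lambda_1)\Psi=0$ for $\varepsilon\le1/4$ as well.

### C. Amplitude of the slowest mode

Fix $\Lambda_1/2<\beta<\Lambda_1$, and consider small complex data with $\int wf(0)\,d\varepsilon=0$. Equation (3.5) and the quadratic bound in Eq. (3.6) make the iteration of Eq. (2.2) a contraction in the norm $\sup_te^{\beta t}\|f\|$. The solution is therefore analytic in $f(0)$, and Eq. (3.7) gives

$$\Psi=\Pi f(0)+O(\|f(0)\|^2).$$

Small bounded perturbations of this kind, if real, are admissible. Thus $\Psi$ does not vanish identically on admissible data.

Every admissible solution enters this small neighborhood at some time $t_1$. The evolution up to $t_1$ is analytic in the data (Appendix B), and $\Psi[f(0)]=e^{\Lambda_1t_1}\Psi[f(t_1)]$. Hence $\Psi$ is analytic near every admissible distribution.

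The admissible set is convex. On a segment joining any of its points to a point with $\Psi\ne0$, the amplitude has only finitely many zeros. The set where $\Psi\ne0$ is therefore dense, and it is open by continuity.

## IV. LINEARIZED KINETICS

### A. Discrete relaxation rates

In the variable $\sqrt w\,f$, the operator $\mathcal L$ becomes $\xi-B$ on $L^2(0,\infty)$. The kernel of $B$ is

$$B(\varepsilon,\varepsilon')=b(\omega)D(\varepsilon,\varepsilon'),\qquad b(\omega)=\frac{\omega^2}{2\sinh(\omega/2T_b)} .$$

By (a) and the Schur test, $B$ is bounded, and the part of $B$ with $D>D_0$ has a norm that vanishes as $D_0\to\infty$. The remaining part is Hilbert–Schmidt when one argument is confined to a finite interval. Since $\xi\to\infty$, the operator $B$ is relatively compact. So $\mathcal L$ is self-adjoint, with essential spectrum $[\lambda_0,\infty)$.

The quadratic form of $\mathcal L$ is $\frac12\iint w_\varepsilon K(f_\varepsilon-f_{\varepsilon'})^2$. Hence $\mathcal L\ge0$, and zero is a simple eigenvalue.

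*The interval $(0,\lambda_0)$ contains infinitely many eigenvalues $\Lambda_1\le\Lambda_2\le\dots$, and*

$$\lim_{j\to\infty}\frac{\ln(\lambda_0-\Lambda_j)}{j}=-\kappa,\qquad \kappa=\sinh\!\Big(\frac1{2T_b}\Big)\sqrt{2\,\xi'(0)\,[\xi(1)-\lambda_0]} . \tag{4.1}$$

To prove this, let $\mathcal N(s)$ be the number of eigenvalues below $\lambda_0-s$. We show in three steps that $\mathcal N(s)\simeq\kappa^{-1}\ln(1/s)$ as $s\to0$.

*Overlap of two low-energy states.* The two-dimensional Fourier transform of $m$ is [12]

$$\hat m(r)=2\pi\int_1^\infty\frac{J_0(pr)\,dp}{\sqrt{p^2-1}}=-\pi^2J_0(r/2)Y_0(r/2)=\frac{2\pi\cos r}{r}+O(r^{-2}). \tag{4.2}$$

Equation (2.1) and Parseval's identity give

$$G(\varepsilon_1,\varepsilon_2)\equiv\int D(\varepsilon_1,\varepsilon')D(\varepsilon_2,\varepsilon')\,d\varepsilon'=2\int_0^\infty\hat m^2J_0(k_1r)J_0(k_2r)\,r\,dr .$$

The product of Bessel functions is the angular average of $J_0(qr)$, with $q=|\mathbf k_1-\mathbf k_2|$. At large $r$,

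$$2\hat m^2r=4\pi^2(1+\cos2r)/r+O(r^{-2}).$$

The term $4\pi^2/r$ contributes $4\pi^2\ln(1/q)+{\rm const}+O(q^2)$. The oscillating term contributes a smooth function of $q$ for $q<2$. The rest contributes ${\rm const}+O(q^{1/2})$, because $|J_0(x)-1|\le Cx^{1/2}$. The angular average of $\ln q$ is $\ln\max(k_1,k_2)$. Writing $\varepsilon_>=\max(\varepsilon_1,\varepsilon_2)$, we find for small energies

$$G=2\pi^2\ln(1/\varepsilon_>)+{\rm const}+O(\varepsilon_>^{1/4}). \tag{4.3}$$

*Reduction to the threshold.* Put $U_s=(\xi-\lambda_0+s)^{-1/2}$. By the Birman–Schwinger principle, $\mathcal N(s)$ is the number of eigenvalues of $U_sBU_s$ above 1.

We use the Weyl–Ky Fan inequalities in the following form. Adding an operator $A$ changes such a count, up to a shift of the counting level by $\alpha$, by at most the number of singular values of $A$ above $\alpha$. That number exceeds neither the rank of $A$ nor $\|A\|^2_{\rm HS}/\alpha^2$, where HS denotes the Hilbert–Schmidt norm.

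Fix a small $\alpha$. Choose $\rho$ so that $U_s(\varepsilon')b(\varepsilon')$ equals $U_0(1)b(1)$ within a factor $1\pm\alpha$, for $|\varepsilon'-1|<\rho$ and small $s$. Then choose $\delta<1/4$ so small that, for $\varepsilon<\delta$:

- $D(\varepsilon,\varepsilon')=0$ for $\varepsilon'<1-\rho$;
- $D(\varepsilon,\varepsilon')=D(0,\varepsilon')+O(k/\varepsilon')$ for $\varepsilon'>1+\rho$;
- $\xi-\lambda_0$ equals $\xi'(0)\varepsilon$ within a factor $1\pm\alpha$.

Split the energy axis at $\delta$. The low-energy diagonal block of $U_sBU_s$ vanishes by (b). The high-energy diagonal block converges in norm to a compact operator, so it affects the count by $O(1)$. It remains to count the singular values of the off-diagonal block, whose kernel is

$$U_s(\varepsilon')\,b(\varepsilon'-\varepsilon)\,D(\varepsilon,\varepsilon')\,U_s(\varepsilon),\qquad \varepsilon<\delta .$$

Replacing $b(\varepsilon'-\varepsilon)$ by $b(\varepsilon')$ makes an error of bounded HS norm, since $\int_0^\delta\varepsilon\,G(\varepsilon,\varepsilon)\,d\varepsilon<\infty$. With any bounded factor depending on $\varepsilon'$, the part $\varepsilon'>1+\rho$ is of rank one up to an operator of bounded HS norm. We may therefore replace $U_s(\varepsilon')b(\varepsilon')$ by $U_0(1)b(1)$ everywhere, and $\xi(\varepsilon)-\lambda_0$ by $\xi'(0)\varepsilon$. These replacements change the count by $O(1)$ and the counting level by $O(\alpha)$.

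The squared singular values are now the eigenvalues of the kernel

$$\frac{1}{2\kappa^2}\,\frac{G(\varepsilon_1,\varepsilon_2)}{\sqrt{(\varepsilon_1+s')(\varepsilon_2+s')}},\qquad s'=\frac{s}{\xi'(0)}, \tag{4.4}$$

on $(0,\delta)$. Here we used $b(1)^2U_0(1)^2/\xi'(0)=1/(2\kappa^2)$.

*Counting.* In Eq. (4.4) we replace $G$ by $2\pi^2\ln(\delta/\varepsilon_>)$. By Eq. (4.3), the error is a rank-one operator plus an operator whose squared HS norm is at most $C\delta^{1/2}\ln(1/s)$.

In the variable $x=\ln(\delta/\varepsilon)$, the logarithm equals $\min(x_1,x_2)$. This is the Green function of $-d^2/dx^2$ on $x>0$ with a Dirichlet condition at $x=0$. The number of eigenvalues above a level $\tau$ is thus the number of negative eigenvalues of

$$-\frac{d^2}{dx^2}-\frac{\pi^2}{\kappa^2\tau}\,\frac1{1+e^{x-\ell}},\qquad \ell=\ln(\delta/s') .$$

This is a well of length $\ell$ with an exponentially decaying edge. By Sturm comparison it has $\ell/(\kappa\sqrt\tau)+o(\ell)$ levels.

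Consequently, the upper and lower limits of $\mathcal N(s)/\ln(1/s)$ differ from $1/\kappa$ by $O(\alpha)+O(\delta^{1/2}/\alpha^2)$. Letting $\delta\to0$ and then $\alpha\to0$ proves Eq. (4.1).

### B. Limit of strong degeneracy

We now fix $T_b$ and let $T_0\to\infty$, so that $\eta\to0$. Consider the linear response, $\partial_tf=-\mathcal Lf$, to a pulse of hot excitons. The added distribution $v(0)\ge0$ is fixed, bounded, and supported in a compact interval $I\subset(1,\infty)$. Put $a=\int v(0)\,d\varepsilon>0$. The final value of $f$ is the constant $\bar f=a/(T_bN^0_{\varepsilon=0})$.

*With $x=\lambda_0t$ held fixed as $\eta\to0$,*

$$\frac{f_{\varepsilon=0}}{\bar f}\to e^{-x}\nu(x),\qquad \frac{f_{\varepsilon>1}}{\bar f}\to e^{-x}\nu'(x),\qquad \nu(x)=\int_0^\infty\frac{x^u\,du}{\Gamma(u+1)} . \tag{4.5}$$

*The first limit holds for each $x>0$. The second holds at each $\varepsilon>1$ after integration over any finite interval of $x$.*

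Here $\Gamma$ is Euler's gamma function, and $\nu$ is the Volterra function. Its Laplace transform is $1/(\sigma\ln\sigma)$ [13].

The proof uses three facts.

1. As $\varepsilon,\eta\to0$, one has $\xi/(\varepsilon+\eta)\to c_0>0$ (Appendix A).
2. As $\varepsilon\to0$, $P(\varepsilon,\cdot)\to P(0,\cdot)$ in $L^1$, uniformly in $\eta$. This follows from (a) and (b), because these jumps end at energies where $N^0$ stays bounded.
3. Uniformly on compact subsets of $\varepsilon>1$, we have $\xi\to\infty$, and the probability of a jump into $[r\eta,\delta]$ tends to 1 for any fixed $r$ and $\delta$. Indeed, by (c), $W$ lies between positive constants for small $\varepsilon'$. The interval $[r\eta,\delta]$ then contributes a term of order $\ln(1/\eta)$ to $\xi$, and the rest contributes $O(1)$.

The solution $f$ is nonnegative and bounded, by the maximum principle of Appendix B. Let $F$ be its Laplace transform at $s=\sigma\lambda_0$, with $\sigma>0$. Put $h=PF$ and $M=\sup F$. Then

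$$F=\frac{f(0)+\xi h}{\xi+s}. \tag{4.6}$$

The supremum $M$ equals $\sup_IF$. To see this, note that $V=\varepsilon+C/s$ satisfies $(\mathcal L+s)V\ge0$. For any $\alpha>0$, the function $\Phi=F-\sup_IF-\alpha V$ is nonpositive on $I$ and at large $\varepsilon$. Elsewhere $\Phi\le\xi(\xi+s)^{-1}\sup\Phi$, which excludes $\sup\Phi>0$.

By facts 1 and 2, $|F-h_0|$ is an arbitrarily small fraction of $M$ on $[r\eta,\delta]$, once $r$ is large and $\delta$ is small. Fact 3 and Eq. (4.6) then give

$$F_\varepsilon=h_0+o(1+M)\quad(\varepsilon>1),\qquad M=h_0+o(1+M). \tag{4.7}$$

Particle conservation reads $a=s\int wF\,d\varepsilon$. Energies above $\delta$ contribute $O(\eta M)$. Below $\delta$ we use Eq. (4.6) and fact 2, together with

$$s\int_0^\delta\frac{w\,\xi}{\xi+s}\,d\varepsilon\ \to\ c_0T_b^2\,\sigma\int_1^\infty\frac{dy}{y(y+\sigma)}=c_0T_b^2\ln(1+\sigma).$$

Thus $a=c_0T_b^2\ln(1+\sigma)\,h_0+o(1+M)$. Together with Eq. (4.7), this shows that $M$ stays bounded. Since $\lambda_0/\bar f\to c_0T_b^2/a$, we obtain

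$$\frac{\lambda_0h_0}{\bar f}\to\frac1{\ln(1+\sigma)},\qquad \frac{\lambda_0F_{\varepsilon>1}}{\bar f}\to\frac1{\ln(1+\sigma)} .$$

The limit is the transform of $e^{-x}\nu'(x)$. Convergence of the Laplace transforms of positive measures implies convergence of their integrals over intervals, when the limit has no atoms [14]. This proves the second limit in Eq. (4.5), and the same limit for $(Pf)_{\varepsilon=0}/\bar f$.

The first limit follows from the exact relation

$$f_{\varepsilon=0}(x)=\int_0^xe^{-(x-x')}(Pf)_{\varepsilon=0}(x')\,dx' .$$

## V. DISCUSSION

Equation (4.2) gives a simple picture of the discrete modes. In the coordinate $r$ conjugate to $\mathbf k$, the gain term acts near threshold as an oscillating potential $-4\pi b(1)\cos r/r$. It couples $k\simeq0$ to $k\simeq1$. In second order it produces the attraction

$$-\frac{8\pi^2b(1)^2}{[\xi(1)-\lambda_0]\,r^2},$$

while $\xi'(0)k^2$ plays the role of kinetic energy. In two dimensions, an inverse-square attraction of any strength binds infinitely many isotropic states. The usual ratio of successive levels for this potential is $e^{-\kappa}$, in agreement with Eq. (4.1).

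The levels are very shallow in a strongly degenerate gas. Since $D(1,\varepsilon')\propto\varepsilon'^{-1/4}$ at small $\varepsilon'$, we have $\xi(1)\propto\eta^{-1/4}$ as $\eta\to0$, while $\xi'(0)\to c_0$. Therefore $\kappa\propto e^{T_0/8T_b}$. This is the likely reason why the finite grid of Ref. [2] did not separate the levels from the continuum.

In this regime $\lambda_0^{-1}$ remains the natural time scale. Equation (4.5) describes times of this order, whereas Eq. (3.8) describes $t\to\infty$ at fixed density. Ramanujan's identity for $\nu$ [13] turns Eq. (4.5) into

$$\frac{f_{\varepsilon>1}-\bar f}{\bar f}\to e^{-x}\int_0^\infty\frac{e^{-xu}\,du}{\pi^2+\ln^2u},\qquad \frac{\bar f-f_{\varepsilon=0}}{\bar f}\to e^{-x}\int_0^\infty\frac{e^{-xu}\,du}{u(\pi^2+\ln^2u)} . \tag{5.1}$$

The first expression behaves as $e^{-x}/(x\ln^2x)$ for both $x\to0$ and $x\to\infty$. The second behaves as $e^{-x}/\ln x$ for $x\to\infty$. Thus, even where the discrete levels are unresolved, the linear response differs from Eq. (1.1) by a factor $\ln^{-2}x$. The limiting response is also independent of $\varepsilon$ for $\varepsilon>1$. It corresponds to a common shift of the chemical potential of the hot excitons, rather than of their temperature.

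The existence of nonzero spectrum below $\lambda_0$ does not require Eq. (2.5). If $\min\xi<\lambda_0$, the continuum itself starts lower. If $\min\xi=\lambda_0$, then $\xi+\varepsilon$ satisfies Eq. (2.5), and the counting in Sec. IV A applies to $\mathcal L+\varepsilon$. By the min–max principle, $\mathcal L$ then has infinitely many eigenvalues below $\lambda_0$. Hence $\lambda_0$ is not the slowest relaxation rate for any $T_b,T_0>0$.

Our results concern the isotropic equation with unit form factor. We have not obtained $\Lambda_1$ in closed form. Equation (4.5) is a linear-response result and does not describe the strongly nonlinear part of the adiabatic stage studied in Ref. [2].

## VI. CONCLUSIONS

We have determined the late stage of the phonon-assisted thermalization of QW excitons. The results are as follows.

(i) For all $T_b,T_0>0$, every admissible distribution converges exponentially to the Bose–Einstein distribution, Eq. (3.4). Under condition (2.5), and in particular throughout the range (2.6), the thermalization law is the pure exponential (3.8). Its rate is strictly smaller than $\lambda_0$, and its amplitude is generically nonzero. The law $e^{-\lambda_0t}/t$ is therefore not the long-time asymptote.

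(ii) Under the same condition, the linearized collision integral has infinitely many discrete eigenvalues below its continuum. They accumulate geometrically, with the exponent $\kappa$ of Eq. (4.1).

(iii) At strong degeneracy, the response to a weak pulse is given by the functions (5.1). Apart from the scale of $x$, they depend neither on the pulse shape nor on the bath temperature.

## APPENDIX A: MINIMUM OF THE COLLISION RATE

Put $u(x)=1-e^{-x/T_b}$ and $y=\varepsilon+\eta$. Equations (2.1) and (2.3) give

$$\xi(\varepsilon)=2\pi\int_1^\infty\frac{\langle|\Omega|H_y(\Omega)\rangle}{\sqrt{x(x-1)}}\,dx,\qquad \Omega=x+2k\sqrt x\cos\phi . \tag{A1}$$

The brackets denote the average over $\phi$, and

$$H_y(\Omega)=\Omega n(\Omega)\,\frac{u(y)}{u(y+\Omega)}=\frac{\Omega n(\Omega)}{1+u(\Omega)n(y)} .$$

For $k<1/2$ the integrand in Eq. (A1) is smooth and even in $k$. Hence $\xi/u(y)$ is smooth in $(\varepsilon,\eta)$ and positive near $(0,0)$. This gives the existence of $\xi'(0)$ and fact 1 of Sec. IV B.

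On $\Omega>-y$, both $\Omega n(\Omega)$ and $1/u(y+\Omega)$ are positive, decreasing and convex. So is their product, and hence $H_y$.

We need two lower bounds. For the first, apply Jensen's inequality with weight $\Omega_+=\max(\Omega,0)$, using $\langle\Omega_+\rangle\ge x$ and $\langle\Omega_+^2\rangle\le x^2+2\varepsilon x$. For the second, keep only the angles with $\cos\phi<0$, where $\Omega\le x$. For every real $d$,

$$\int_0^{\pi/2}|x-d\cos\phi|\,d\phi\ge\int_0^{\pi/2}(x-d\cos\phi)\,{\rm sgn}(\phi-\pi/6)\,d\phi=\frac{\pi x}6 .$$

The two bounds are

$$\langle|\Omega|H_y\rangle\ge xH_y(x+2\varepsilon),\qquad \langle|\Omega|H_y\rangle\ge xH_y(x)/6 . \tag{A2}$$

We compare them with the value $xH_\eta(x)$ at $\varepsilon=0$. Condition (2.6) implies

$$\eta\le0.04\min(1,T_b),\qquad X\equiv u(x)n(\eta)\ge25(1-e^{-1})>15.8 .$$

Write $\varepsilon=\theta\eta$. Since $\Omega n(\Omega)$ decreases, $n(y)\le n(\eta)/(1+\theta)$.

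For $\theta\ge8$, the second bound in Eq. (A2) gives a ratio of at least $(1+X)/(6+2X/3)>1.01$.

For $0<\theta\le8$, we use the first bound. The function $\Omega n(\Omega)e^{\Omega/T_b}$ increases, and $u$ is concave. Replacing $x$ by $x+2\varepsilon$ therefore multiplies $xn(x)$ by at least $1-0.08\theta$, and $u(x)$ by at most $1+0.08\theta$. The ratio is at least

$$\frac{(1-0.08\theta)(1+X)}{1+X(1+0.08\theta)/(1+\theta)}\ge1+\theta\,\frac{X/45-0.08}{1+X}\ge1+0.01\,\theta .$$

Thus $\xi(\varepsilon)\ge\lambda_0[1+0.01\min(1,\varepsilon/\eta)]$, which proves Eq. (2.5).

## APPENDIX B: ESTIMATES IN THE WEIGHTED NORM

*Local solution.* Write Eq. (2.2) as

$$f(t)=e^{-\xi t}f(0)+\int_0^te^{-\xi(t-t')}\,[\xi Pf-\Gamma f](t')\,dt' . \tag{B1}$$

On a short interval $[0,t_1]$, the linear term has norm at most $1/2$. This follows from Eq. (2.4) at high energies, and from the factor $1-e^{-\xi t_1}$ at the remaining energies. The quadratic term is at most $C\sqrt{t_1}\sup\|f\|^2$, because $(1+\varepsilon)\min(t_1,1/\xi)\le C\sqrt{t_1}$.

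Equation (B1) is thus a contraction on a time interval that depends only on $\|f(0)\|$. The map is polynomial, so its fixed point is analytic in $f(0)$.

*Maximum principle.* As long as $N>-1/2$, Eq. (3.2) gives

$$\partial_tz_\varepsilon=\int r\,(z_{\varepsilon'}-z_\varepsilon)\,d\varepsilon',\qquad r=R(\varepsilon,\varepsilon')\frac{1+N_{\varepsilon'}}{1+N_\varepsilon}\ge0,$$

and $|z|\le C(1+\varepsilon)$. By (a), the function $V=(1+\varepsilon)^2$ satisfies $\int r(V_{\varepsilon'}-V_\varepsilon)\,d\varepsilon'\le C_1V$.

For $\alpha>0$, the function $z-\sup z(0)-\alpha e^{C_1t}V$ is therefore a subsolution, and it is negative at large $\varepsilon$. At the remaining energies the total rates are bounded, so Gronwall's inequality shows that its positive part vanishes. Letting $\alpha\to0$ gives $z\le\sup z(0)$.

The same argument for $-z$ gives $z\ge0$. Thus $N\ge0$ persists, by continuity in time. The argument applies equally to $\partial_tf=-\mathcal Lf$.

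*Proof of Eq. (3.5).* For $0\le\beta<\lambda_0$,

$$\frac{\xi}{\xi-\beta}\,P|f|\le(1+\varepsilon)\Big(\tfrac12\|f\|+C\|f\|_w\Big). \tag{B2}$$

At large $\varepsilon$ this follows from Eq. (2.4). On a bounded range of $\varepsilon$, property (a) splits $P(\varepsilon,\varepsilon')(1+\varepsilon')$ into a bounded kernel of compact support and a kernel with an arbitrarily small integral. The first part is controlled by $\|f\|_w$ and the second by $\|f\|$.

Insert Eq. (B2) into Eq. (B1), with $Q$ in place of $-\Gamma f$, and use

$$\int_0^t(\xi-\beta)e^{-\xi(t-t')-\beta t'}dt'\le e^{-\beta t}.$$

The quantity $\sup_{t'\le t}e^{\beta t'}\|f(t')\|$ then appears on the right with coefficient $1/2$. Absorbing it on the left gives Eq. (3.5).

*Eigenfunctions.* Let $g$ be bounded and orthogonal to constants. By Eq. (3.5) with $\beta=\Lambda_1$, the function $e^{(\Lambda_1-\mathcal L)t}g$ stays bounded in $\|\cdot\|$. It converges in $\|\cdot\|_w$ to $\Pi g$, so $|\Pi g|\le C(1+\varepsilon)$ almost everywhere.

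Such projections span the finite-dimensional eigenspace. The relation $\Psi=\xi P\Psi/(\xi-\Lambda_1)$ then defines every eigenfunction as a continuous function with $\|\Psi\|<\infty$.
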